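# Counting the Degrees of Freedom of a Chaotic Signal

Claude

*Autonomous unpublished manuscript*

## I. INTRODUCTION

A multiperiodic signal shows plainly how many oscillators have produced it: one counts the independent frequencies in its spectrum. A chaotic signal is less forthcoming. Its trajectory fills a fractal set whose dimension can lie far below the number $d$ of variables in the equations of motion. Can $d$ nevertheless be read from a single observed quantity?

Buchler [1] fits a global polynomial map to $d_E$-dimensional delay vectors by singular value decomposition (SVD). He then brackets $d$ between $K+1$, where $K$ is the integer part of the Lyapunov dimension, and the minimum embedding dimension. For the Rössler oscillator and the star R Scuti the two bounds meet. The procedure is empirical, and it leaves $d$ open when they do not.

We prove here that $d$ is already contained in the singular values of the fit. For a typical analytic flow and observable, the number $R$ of singular values that survive the cut-off $e^{-p}$ at polynomial order $p$ obeys

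$$c\,p^{\min(d_E,d)}\le R\le C\,p^{\min(d_E,d)} . \tag{1.1}$$

This holds *however small the dimension of the attractor*, and the delay vectors need not form an embedding. When correlations decay exponentially, a number of accurate data points of order $p^{d+1}$ suffices.

Embedding theorems and their refinements [2–4] concern the geometry of the attractor, which need not reveal $d$ (Sec. V). The rank of the *linear* delay matrix [5] gives $d$ for linear or linearized dynamics [6], but not for a chaotic signal. The work closest to ours is that of Pauwels, Putinar and Lasserre [7]. They obtain the dimension of an algebraic variety from the growth of the exact rank of the polynomial moment matrix, using independent samples that have a density on the variety. Delay vectors in general satisfy no algebraic equation, and they are neither independent nor smoothly distributed.

Growth laws like (1.1) are also known in Kolmogorov's problem on the entropy of analytic functions, for sets that are *not pluripolar* [8]. Our main difficulty is to show that a thin attractor is such a set. General criteria of this kind ask for a dimension above $d-1$ [9,10]. Bianchi and He [11] have recently treated measures of large entropy for holomorphic endomorphisms, and saddle measures in complex dimension two. We need saddle measures in any dimension, with no threshold on the entropy.

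## II. THE DYNAMICS AND THE RANK LAW

Consider the system

$$dY/dt=G(Y), \tag{2.1}$$

with $G$ real-analytic on an open subset of $\mathbb R^d$, and let $\varphi^t$ be its flow. By a *chaotic state* we mean an ergodic hyperbolic Sinai–Ruelle–Bowen measure $\mu$ with compact support $A$. Thus $\mu$ has $d_u\ge1$ positive and $d_s\ge1$ negative Lyapunov exponents, the only zero exponent is that of the flow direction, and the conditional measures on unstable manifolds are absolutely continuous.

We shall use the following condition, which Theorem 2 shows to be typical.

**(Z)** For almost every $Y$, the conditional measure of $\mu$ on the stable manifold $W^s(Y)$ gives no mass to the zero set of any nonzero analytic function on a connected open piece of $W^s(Y)$.

The observable $m$ is analytic and nonconstant near $A$. It is sampled at times $t_n=n\tau$, where $\mu$ is ergodic for $T=\varphi^\tau$. (This excludes at most countably many $\tau$.) The delay $\Delta$ is a multiple of $\tau$. With $m_j=m\circ\varphi^{j\Delta}$, the delay vectors are

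$$X^n=\Phi(Y(t_n)),\qquad \Phi=(m_0,\dots,m_{d_E-1}).$$

The set $A$ is connected, and we denote by $r$ the maximal rank of $D\Phi$ on a connected neighborhood of it.

Let $d_m\le d$ be the first $j$ for which $dm_0\wedge\dots\wedge dm_j$ vanishes identically. On a dense open set $dm_{d_m}$ is a combination of its predecessors. Composition with $\varphi^\Delta$ shows the same for all later differentials, so that

$$r=\min(d_E,d_m).$$

We have $d_m=d$ as soon as some delay map is an immersion at a single point. This is so for almost every polynomial $m$ of degree at most $2d-1$, because its gradients at $d$ distinct points of an orbit can be prescribed freely.

The matrix of the least squares problem of order $p$ is

$$\mathcal M=N^{-1/2}\big((X^n)^\alpha\big)_{1\le n\le N,\ |\alpha|\le p}.$$

We write $R(p,N)$ for the number of its singular values above $\omega_c=e^{-p}$. We say that correlations decay exponentially if, for some $\theta<1$ and all Lipschitz $f,g$,

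$$|\mathrm{Cov}_\mu(f,g\circ T^n)|\le C\theta^n\|f\|_{\rm Lip}\|g\|_{\rm Lip}. \tag{2.2}$$

**Theorem 1.** *Let $\mu$ be a chaotic state that satisfies (Z), and let the initial point be distributed according to $\mu$. There are constants $c,C>0$ such that the following hold for all large $p$.*

*(a) $R(p,N)\le Cp^r$ for every $N$.*

*(b) Almost surely, $R(p,N)\ge cp^r$ for all large $N$.*

*(c) Under (2.2), the probability that $R(p,N)<cp^r$ is at most $Cp^{r+1}/N$.*

*(d) These statements remain true if the measurements carry arbitrary errors of size at most $e^{-Cp}$.*

Under (2.2), the Borel–Cantelli lemma gives an estimator that contains no unknown constant:

$$\lim_{p\to\infty}\frac{\log R(p,\,p^{d_E+3})}{\log p}=r\qquad\text{almost surely}. \tag{2.3}$$

The exponent rises with $d_E$ and, for a typical observable, levels off exactly at $d$. Section IV D gives a version for Gaussian noise of any fixed size.

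**Theorem 2.** *Condition (Z) holds in each of the following cases.*

*(a) $d_s=1$, and in particular $d=3$.*

*(b) The pointwise dimension of $\mu$ exceeds $d-1$.*

*(c) With probability one, for all chaotic states of the field*

$$G(Y)+\epsilon\sum_\alpha G_\alpha\,Y^\alpha/|\alpha|!\,. \tag{2.4}$$

*Here the analytic field $G$ and the number $\epsilon>0$ are arbitrary, and the vectors $G_\alpha$ are independent and uniform in $[-1,1]^d$.*

## III. THE THICKNESS OF THE ATTRACTOR

### A. Preliminaries

We use four results of smooth ergodic theory. Here $B_\rho$ is the ball of radius $\rho$ in $\mathbb C^{d_s}$ and $B=B_1$. The map $T$ is continued holomorphically to a bounded neighborhood of $A$. Distances on $W^s(Y)$ are intrinsic.

**(P1) Charts** [12]. There are constants $0<a<b<1$ and, for almost every $Y$, a holomorphic embedding $\psi_Y$ of $B$ into that neighborhood. It is measurable in $Y$, has $\psi_Y(0)=Y$, and maps the real points of $B$ onto a neighborhood of $Y$ in $W^s(Y)$. Moreover $T\circ\psi_Y=\psi_{TY}\circ g_Y$, where $g=g_Y$ is holomorphic and

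$$g(0)=0,\qquad a|z-z'|\le|g(z)-g(z')|\le b|z-z'|. \tag{3.1}$$

The forward orbit of every point of $W^s(Y)$ eventually enters these charts. This is the stable manifold theorem in Lyapunov coordinates, rescaled to unit size.

**(P2) Partitions** [13]. There is a measurable partition $\xi$ whose element $\xi(Y)\subset W^s(Y)$ contains a neighborhood of $Y$ in $W^s(Y)$. The partitions $\xi_n=T^n\xi$ become finer with $n$, and $\operatorname{diam}\xi_n(Y)\to0$. The conditional measures $\mu_Y^{\xi_n}$ are normalized restrictions of one measure $\mu^s_Y$ on $W^s(Y)$. There is a set $A_0$ of full measure such that $A_0\cap W^s(Y)\subset\operatorname{supp}\mu^s_Y$ for $Y\in A_0$.

**(P3) Absolute continuity** [13,14].

1. The local stable manifolds through a set of positive $\mu$-measure fill a set of positive volume.
2. For almost every $Y$, Lebesgue-almost every point of $W^{cu}(Y)=\bigcup_t\varphi^tW^u(Y)$ lies in $A_0$.
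3. Given a Lebesgue-null subset of a manifold of dimension $d_u+1$, almost no $W^s(Y)$ meets the manifold transversally in that subset.

**(P4) A periodic orbit** [15]. There is a hyperbolic periodic orbit $\gamma$ such that, for almost every $Y$, $W^s(Y)$ meets $W^u(\gamma)$ transversally and $W^{cu}(Y)$ meets $W^s(\gamma)$ transversally. The orbit $\gamma$ has a transverse homoclinic orbit. Indeed, by recurrence its invariant manifolds accumulate on those of a typical $Y$, and therefore cross near $Y$.

We also need some facts about plurisubharmonic (psh) functions [16]. The basic example is $\log|f|$ with $f$ holomorphic. A set is *pluripolar* if locally it lies where some psh function $\not\equiv-\infty$ equals $-\infty$. By Josefson's theorem one psh function on the whole space then suffices. A subset of $\mathbb R^d$ of positive volume is not pluripolar.

For psh $v$, the function $M(v,\rho)=\sup_{B_\rho}v$ is convex in $\log\rho$. A sequence of psh functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$.

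Finally, the *Lelong number* of $v$ at $z$ is the limit of $\sup_{B(z,\rho)}v/\log\rho$ as $\rho\to0$. Siu's theorem [17] states that for $v\not\equiv-\infty$ and $c>0$, the points with Lelong number at least $c$ form a proper analytic subset.

### B. Magnifying a stable manifold

Let $v\not\equiv-\infty$ be psh and bounded above on $B$, and put $\delta(v)=M(v,1)-M(v,b)$. Convexity gives

$$M(v,1)-M(v,\rho)\le\max\{1,\log\rho/\log b\}\,\delta(v). \tag{3.2}$$

Set $v_0=v$ and $v_n=v_{n-1}\circ g_n$, where the holomorphic maps $g_n$ satisfy (3.1). Define

$$M_n=M(v_n,1),\qquad e_n=M_n-M_{n+1},\qquad \kappa=\log a/\log b .$$

The image of each $g_n$ lies in $B_b$, so $\delta(v_n)\le e_n$. The image of a composition of $L$ of these maps contains $B_{a^L}$. Therefore

$$\sum_{j=0}^{L-1}e_{n+j}\le M(v_n,1)-M(v_n,a^L)\le\kappa L\,\delta(v_n)\le\kappa L\,e_n . \tag{3.3}$$

The number $\delta(v)$ is a doubling index. The strategy of showing that such an index drops in most places on passing to smaller scales is borrowed from Logunov and Malinnikova [10]. Here the drop will come from Siu's theorem.

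### C. Pluripolar sets

**Proposition.** *A chaotic state that satisfies (Z) gives no mass to any pluripolar subset of $\mathbb C^d$.*

Fix a psh function $u\not\equiv-\infty$ on $\mathbb C^d$. After adding $|Y|^2$, we may assume that $u$ is not a finite constant on any piece of a complex curve.

Put $\eta=1/(2\kappa)$. Call a psh function $v\not\equiv-\infty$ on $B$ *$L$-steep* if

$$M(v,1)-M(v,a^L)>\eta L\,\delta(v).$$

By Lusin's theorem there is a compact set $\Lambda$ of typical points, with $\mu(\Lambda)>7/8$, on which $Y\mapsto\psi_Y$ is continuous. Let

$$D_{n,L}=\{Y\in\Lambda:\ u\circ T^n\circ\psi_Y\text{ is }L\text{-steep}\}.$$

**Lemma 1.** *Each $Y_0\in\Lambda$ has a neighborhood $\mathcal N$ in $W^s(Y_0)$ with the following property. Any sequence $(n_i,L_i)$ with $L_i\to\infty$ has a subsequence along which the sets $D_{n_i,L_i}\cap\mathcal N$ accumulate only on $\psi_{Y_0}(V)$, for some proper analytic subset $V$ of $B_{1/2}$.*

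*Proof.* Let $Y\in\Lambda$ be close to $Y_0$ in $W^s(Y_0)$. The two charts are close and share an open piece of the real stable manifold. By the identity theorem $\vartheta=\psi_{Y_0}^{-1}\circ\psi_Y$ is defined on $B_{3/4}$, where it is $C^1$-close to the identity. Put $z=\vartheta(0)$, and choose $\mathcal N$ so small that $|z|\le1/16$ and

$$\vartheta(B_{3/4})\supset B_{1/2},\qquad \vartheta(B_{1/8})\subset B_{1/4},\qquad \vartheta(B_\rho)\supset B(z,\rho/2)\quad(\rho\le1/8).$$

Take $Y\in D_{n,L}\cap\mathcal N$. Put $v=u\circ T^n\circ\psi_{Y_0}$ and $v'=u\circ T^n\circ\psi_Y$, so that $v'=v\circ\vartheta$ on $B_{3/4}$. By (3.2) with $\rho=1/8$, there is $C_1=C_1(b)$ such that

$$0<\Theta:=M(v,\tfrac12)-M(v,\tfrac14)\le C_1\delta(v'),\qquad M(v',1)\le M(v,\tfrac12)+C_1\delta(v').$$

The function $w=(v-M(v,\frac12))/\Theta$ does not depend on $Y$. It is nonpositive on $B_{1/2}$ and has $M(w,\frac14)=-1$. For large $L$, the steepness of $v'$ gives

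$$\sup_{B(z,\,a^L/2)}w\le-(\eta L-C_1)\,\delta(v')/\Theta\le-\eta L/(2C_1). \tag{3.4}$$

We may assume that the sets $D_{n_i,L_i}\cap\mathcal N$ are nonempty. Along a subsequence, the corresponding $w_i$ converge in $L^1_{\rm loc}(B_{1/2})$ to a psh function $w_\infty\not\equiv-\infty$.

Suppose that points $z_i$ satisfying (3.4) accumulate at $z_\infty$. Interpolate by convexity between the radii $a^{L_i}/2$ and $1/4$ about $z_i$, and pass to the limit. For every $\rho<1/4$ this gives

$$w_\infty\le c_1\log(4\rho)\quad\text{on }B(z_\infty,\rho),\qquad c_1=\frac{\eta}{2C_1\log(1/a)}.$$

The Lelong number of $w_\infty$ at $z_\infty$ is thus at least $c_1$, and Siu's theorem supplies $V$. ∎

*Proof of the Proposition.*

*Step 1: steepness is improbable.* Let $D'_{n,L}=\{Y:\mu_Y^{\xi_L}(D_{n,L})>0\}$. This set is $\xi_L$-measurable and contains $D_{n,L}$ up to a null set. Put $h_L(Y)=\sup_n\mu^\xi_Y(D'_{n,L})$. We claim that, almost everywhere,

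$$\limsup_{L\to\infty}h_L(Y)\le\mu^\xi_Y(\Lambda^c).$$

Otherwise, for a typical $Y$, there are $L_i\to\infty$ and $n_i$ for which $\mu^\xi_Y(D'_{n_i,L_i}\cap\Lambda)$ stays above a positive constant. Cover $\xi(Y)\cap\Lambda$ by countably many neighborhoods $\mathcal N$, and take a diagonal subsequence in Lemma 1.

The points of $\xi(Y)\cap\Lambda$ that lie in infinitely many $D'_{n_i,L_i}$ have positive conditional measure. Since the elements of $\xi_L$ shrink, almost all of them are accumulation points of the $D_{n_i,L_i}$. They therefore lie in countably many proper analytic sets, against (Z).

The claim follows. By Fatou's lemma we can fix $L\ge2$ with $\int h_L\,d\mu<1/4$.

*Step 2: steepness is infrequent.* The indicator $F_n$ of $T^nD'_{n,L}$ is $\xi_{n+L}$-measurable, and $E(F_n|\xi_n)\le h_L\circ T^{-n}$. Along each residue class of $n$ modulo $L$, the variables $F_n-E(F_n|\xi_n)$ are bounded martingale differences, so their averages tend to zero almost surely.

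Now apply Birkhoff's theorem to $h_L$ and to $\Lambda^c$. For almost every $Y$, the functions

$$v_n=u\circ T^n\circ\psi_{T^{-n}Y}$$

are $L$-steep for a set of $n$ of upper density at most $1/4+1/8<1/2$.

*Step 3: the $e_n$ decay.* Take such a $Y$ with $u\circ\psi_Y\not\equiv-\infty$. By (P1) the $v_n$ are as in Sec. III B, and $e_n>0$. Put $l_n=\log e_n$. By (3.3) and the concavity of the logarithm,

$$\frac1L\sum_{j=0}^{L-1}(l_{n+j}-l_n)\le\begin{cases}\log\kappa&\text{always},\\ \log\eta&\text{if }v_n\text{ is not }L\text{-steep}.\end{cases}$$

Sum over $0\le n<J$. The left side telescopes, and for large $J$

$$\sum_{i=0}^{L-2}\Big(1-\frac{i+1}L\Big)(l_{J+i}-l_i)\le\frac J2\log(\kappa\eta)=-\frac J2\log2 .$$

Hence, for some $c>0$ and every large $J$, one of $e_J,\dots,e_{J+L-2}$ is at most $\exp(-cJ)$. Then (3.3) gives $e_{J+L-1}\le\kappa L\exp(-cJ)$, so that $\sum e_n<\infty$. Since $M_n\le M(v_0,b^n)$, upper semicontinuity yields

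$$u(Y)\ge\lim M_n=M_0-\sum e_n>-\infty .$$

*Step 4.* We have shown that $u\circ\psi_Y\equiv-\infty$ for almost every $Y$ with $u(Y)=-\infty$. If these $Y$ had positive measure, then by (P3) $u$ would equal $-\infty$ on a subset of $\mathbb R^d$ of positive volume. This is impossible. ∎

### D. Typical flows

We now prove Theorem 2.

By [13], the stable conditional measures have an exact dimension $\delta^s$. It is positive, because a chaotic state has positive entropy. Also by [13], the upper pointwise dimension of $\mu$ is at most $d_u+1+\delta^s$. In cases (a) and (b) we thus have $\delta^s>d_s-1$. The zero set of a nonzero analytic function has Hausdorff dimension at most $d_s-1$, and (Z) follows.

Case (c) takes three lemmas.

**Lemma 2.** *If (Z) fails, then for almost every $Y$, each point of $W^s(Y)$ has a neighborhood in which $\operatorname{supp}\mu^s_Y$ lies in the zero set of a nonzero analytic function.*

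*Proof.* Let $\mathcal F_k$ be the compact family of holomorphic functions on $B$ with $|f|\le1$ and $\sup_{B_b}|f|\ge e^{-k}$. Define

$$I_k(Y)=\min_{f\in\mathcal F_k}\int_{\psi_Y(B_{1/2}\cap\mathbb R^{d_s})}|f\circ\psi_Y^{-1}|\,d\mu^\xi_Y .$$

As (Z) fails, some typical conditional measure gives positive mass to the zero set $Z$ of a nonzero analytic function $f$. By martingale convergence we can choose $Y\in Z$ with $\mu_Y^{\xi_n}(Z)\to1$. We may also require its backward orbit to satisfy Birkhoff's theorem for all the sets $\{I_k\le1/j\}$.

From some $n_0$ on, $f_n=f\circ T^n\circ\psi_{T^{-n}Y}$ is holomorphic and bounded on $B$. Apply (3.3) to $\log|f_n|$, and take an integer $k>2\kappa e_{n_0}$. Then $e_n\le k$ for a set of $n$ of lower density at least $1/2$. For those $n$ we have $f_n/\sup|f_n|\in\mathcal F_k$, and so

$$I_k(T^{-n}Y)\le1-\mu_Y^{\xi_n}(Z)\to0 .$$

Thus $\mu\{I_k\le1/j\}\ge1/2$ for all $j$, and $\mu\{I_k=0\}\ge1/2$.

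Where $I_k(Y)=0$, a nonzero function vanishes on the support of $\mu_Y^s$ near $Y$. On a set of positive measure this holds in $\psi_Y(B_\rho)$ with a fixed $\rho$. Almost every forward orbit returns to that set infinitely often, while every point of its stable manifold eventually stays in the charts of radius $\rho$. Pulling back proves the lemma. ∎

Let $P$ be the return map of a hyperbolic periodic orbit on an analytic cross-section. Let $q$ be its fixed point, with stable multipliers $\rho_1,\dots,\rho_{d_s}$. We say that a transverse homoclinic orbit is in *general position* if two conditions hold.

1. The products $\rho^\alpha$, $\alpha\in\mathbb N^{d_s}$, are distinct. Poincaré's theorem then gives holomorphic coordinates on $W^s_{\rm loc}(q)$ in which $P$ acts as $\zeta_i\mapsto\rho_i\zeta_i$.
2. No $\zeta_i$ vanishes at the points $z$ where the homoclinic orbit meets $W^s_{\rm loc}(q)$.

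**Lemma 3.** *If the orbit $\gamma$ of (P4) has a transverse homoclinic orbit in general position, then (Z) holds.*

*Proof.* Fix a typical manifold $W=W^{cu}(Y_1)$. By (P3), for almost every $Y$ all transverse intersections of $W^s(Y)$ with $W$ lie in $A_0$, and hence in $\operatorname{supp}\mu^s_Y$. By (P4) and the inclination lemma, $W$ accumulates in the $C^1$ sense on every compact piece of $W^u(\gamma)$. Consequently $\operatorname{supp}\mu_Y^s$ contains all transverse intersections of $W^s(Y)$ with $W^u(\gamma)$.

Suppose that (Z) fails, and apply Lemma 2 at one such intersection. Carry a small piece of $W^s(Y)$ backward along the flow lines to the cross-section. We obtain an analytic disk $\Sigma$ of dimension $d_s$ that crosses $W^u_{\rm loc}(q)$ transversally. It carries an analytic function $f\not\equiv0$ that vanishes wherever $\Sigma$ meets $W^u(\gamma)$ transversally.

Apply the inclination lemma to the complexification of $P^{-1}$. For large $j$, the set $P^{-j}\Sigma$ contains a holomorphic graph over a fixed small ball in $W^s_{\rm loc}(q)$. The parametrizations $\vartheta_j$ of these graphs by $B$ converge to a parametrization $\vartheta_\infty$ of that ball. We use adapted coordinates that straighten the invariant manifolds of $q$. Then $P\circ\vartheta_{j+1}=\vartheta_j\circ g_j$, where the $g_j$ satisfy (3.1) with suitable constants.

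By (3.3), the indices $\delta(\log|f\circ P^j\circ\vartheta_j|)$ are bounded along a subsequence. After normalization, a further subsequence of the functions $f\circ P^j\circ\vartheta_j$ therefore has a limit $f_\infty\not\equiv0$, which we regard as a function on $W^s_{\rm loc}(q)$. Transverse intersections with $W^u(\gamma)$ persist from $\vartheta_\infty$ to the nearby $\vartheta_j$. Hence $f_\infty(P^iz)=0$ for all large $i$.

Write $f_\infty=\sum c_\alpha\zeta^\alpha$, and replace $z$ by a late iterate. Then

$$0=\sum_{i\ge0}t^if_\infty(P^iz)=\sum_\alpha\frac{c_\alpha\,\zeta(z)^\alpha}{1-t\rho^\alpha}.$$

The last series is meromorphic in the whole $t$ plane, and the points $\rho^{-\alpha}$ are distinct. All residues vanish and $\zeta(z)^\alpha\neq0$, so all $c_\alpha$ vanish. This is a contradiction. ∎

**Lemma 4.** *For almost every field (2.4), every transverse homoclinic orbit of every hyperbolic periodic orbit is in general position.*

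*Proof.* We use Broer and Tangerman's passage from smooth to analytic perturbations [19].

The orbits in question persist under perturbation and are locally unique. By separability it suffices to show that each of countably many functions $\chi$, defined on open sets of parameters, vanishes with probability zero.

For condition 1 these functions are the products of $\rho^\alpha-\rho^\beta$, $\alpha\ne\beta$, over all orderings of the stable multipliers. For condition 2 they are $\prod_i\zeta_i(z)$, defined near fields that satisfy condition 1.

Each $\chi$ is analytic along analytic families of fields. For large $k$ it extends continuously to a $C^k$ neighborhood of the given field. For the second type this follows from Sternberg's linearization of contractions [18], which requires only finitely many nonresonance conditions.

Suppose that $\chi$ vanishes at a field $G'$. There is a $C^k$-small smooth field $H$, supported in a flow box, with $\chi(G'+H)\ne0$:

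- For the first type, put the box on the periodic orbit. This allows $DP(q)$ to be replaced by any nearby matrix.
- For the second type, put the box on the homoclinic orbit, ahead of its arrival in $W^s_{\rm loc}(q)$ and away from the periodic orbit. This moves $z$ over an open subset of $W^s_{\rm loc}(q)$ and leaves the $\zeta_i$ unchanged.

By $C^k$ approximation we may replace $H$ by a polynomial field with rational coefficients. The function $t\mapsto\chi(G'+tH)$ is analytic on $[0,1]$ and nonzero at $t=1$. Its zero at $t=0$ is therefore isolated.

For fixed $\chi$ and $H$, the fields with this property form a Borel set that meets each line parallel to $H$ in a countable set. By Fubini's theorem this set has probability zero. There are only countably many pairs $(\chi,H)$. ∎

Lemmas 3 and 4 complete the proof of Theorem 2.

## IV. THE SINGULAR VALUES

We turn to Theorem 1. To leave room for errors, we prove the upper bound with cut-off $\omega_c/2$ and the lower bounds with cut-off $2\omega_c$. Constants may change from line to line, but they do not depend on $p$ or $N$.

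### A. The upper bound

Cover $A$ by finitely many small closed balls. Their image under $\Phi$ is a compact subanalytic set of dimension $r$. By the uniformization theorem [20], it is the image of a compact analytic manifold of dimension $r$ under an analytic map. Hence $\Phi(A)$ is covered by finitely many sets $\pi_i([-1,1]^r)$, where each $\pi_i$ is holomorphic and bounded on the polydisk of radius 2.

A monomial of degree at most $p$, composed with $\pi_i$, is bounded there by $C^p$. Truncating its Taylor series below degree $J$ in each variable causes an error of at most $C^p2^{-J}$ on $[-1,1]^r$.

Assign each row of $\mathcal M$ to one of the $\pi_i$ and truncate. The resulting matrix has rank at most $CJ^r$, and it differs from $\mathcal M$ in norm by at most $(p+1)^{d_E/2}C^p2^{-J}$. This is below $\omega_c/2$ when $J$ is a large multiple of $p$, which proves (a).

Only analyticity and compactness were used. Together with (b), this shows that *no analytic flow with fewer than $r$ variables, and an analytic observable, can reproduce the signal along a trajectory with compact closure.*

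### B. The lower bound

Let $\Psi$ consist of $r$ components of $\Phi$ that have rank $r$ somewhere. For a polynomial $Q$ in $r$ variables, let $\|Q\|$ be the Euclidean norm of its coefficients. We claim that there is $C_0\ge1$ such that

$$\mu\{|Q\circ\Psi|<e^{-C_0k}\|Q\|\}\le\tfrac14\qquad\text{whenever }k\ge1,\ \deg Q\le k. \tag{4.1}$$

If not, there are $Q_j$ and $k_j$ such that $w_j=k_j^{-1}\log(|Q_j|/\|Q_j\|)$ satisfies $w_j\circ\Psi<-2^j$ on a set of measure above $1/4$. We have $w_j\le\log^+|z|+C$, and by Parseval's identity the supremum of $w_j$ on the unit polydisk is nonnegative. So the $w_j$ are bounded in $L^1_{\rm loc}$, and $w=\sum2^{-j}w_j$ is psh and $\not\equiv-\infty$.

The function $w\circ\Psi$ is psh on a connected complex neighborhood of $A$. It is not identically $-\infty$, because the image of $\Psi$ has interior points. Yet it equals $-\infty$ at every point that lies in infinitely many of the above sets, and these points have measure at least $1/4$. This contradicts the Proposition.

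Now put $p'=\lfloor p/(2C_0)\rfloor$ and $\varepsilon=e^{-p/2}$. Let $\mathbf f(Y)\in\mathbb R^\nu$ be the vector of monomials of degree at most $p'$ in $\Psi(Y)$. Its length $\nu=\binom{p'+r}{r}$ is comparable to $p^r$. By (4.1),

$$\mu\{|x\cdot\mathbf f|<\varepsilon|x|\}\le\tfrac14\qquad\text{for all }x\in\mathbb R^\nu. \tag{4.2}$$

Thus $S_0=\int\mathbf f\mathbf f^Td\mu\ge\frac34\varepsilon^2I$. The time average $\hat S=N^{-1}\sum_n\mathbf f\mathbf f^T(Y(t_n))$ is a principal submatrix of $\mathcal M^T\mathcal M$, and it converges almost surely to $S_0$. By interlacing, $\mathcal M$ eventually has at least $\nu$ singular values above $2\omega_c$. This proves (b).

### C. Short data sets

A direct estimate of $\hat S-S_0$ would require $N$ exponential in $p$. We avoid this by reweighting, in the manner of Maronna's scatter estimator [21]. The weights serve only in the proof.

For a positive definite matrix $S$, put

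$$W_S=\min\{1,\ 2\nu/(\mathbf f^TS^{-1}\mathbf f)\},\qquad S_{j+1}=\int W_{S_j}\mathbf f\mathbf f^Td\mu .$$

Clearly $S_1\le S_0$. If $S_{j+1}\le S_j$, then

$$2\nu\,\mu\{W_{S_j}<1\}\le\operatorname{tr}(S_j^{-1}S_{j+1})\le\nu .$$

So $W_{S_j}=1$ with probability at least $1/2$, and (4.2) gives $S_{j+1}\ge\varepsilon^2I/4$. Since $W_S$ increases with $S$, also $S_{j+2}\le S_{j+1}$. The sequence therefore converges to a fixed point $S\ge\varepsilon^2I/4$.

The vector $\mathbf h=W_S^{1/2}S^{-1/2}\mathbf f$ is the projection of $S^{-1/2}\mathbf f$ onto the ball of radius $\sqrt{2\nu}$. It satisfies

$$\int\mathbf h\mathbf h^Td\mu=I,\qquad|\mathbf h|^2\le2\nu,\qquad\|\mathbf h\|_{\rm Lip}\le e^{Cp}.$$

Let $\mathcal C(n)$ be the sum of the autocovariances at lag $n$ of the entries of $\mathbf h\mathbf h^T$. Then $|\mathcal C(n)|\le\int|\mathbf h|^4d\mu\le2\nu^2$, while (2.2) gives $|\mathcal C(n)|\le\nu^2e^{Cp}\theta^n$. Hence $\sum_n|\mathcal C(n)|\le Cp\nu^2$. The time average $\hat I$ of $\mathbf h\mathbf h^T$ thus obeys, in the Frobenius norm,

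$$E\|\hat I-I\|_F^2\le Cp\nu^2/N .$$

If more than $\nu/2$ eigenvalues of $\hat I$ are below $1/2$, then $\|\hat I-I\|_F^2>\nu/8$. This has probability at most $Cp\nu/N\le Cp^{r+1}/N$.

Otherwise we use $W_S\le1$, which gives $\hat S\ge S^{1/2}\hat IS^{1/2}$. Then $\hat S$ has at least $\nu/2$ eigenvalues of size at least $\varepsilon^2/8>4\omega_c^2$. This proves (c).

Methods based on near neighbors need a power of $1/\omega$ data points to reach a resolution $\omega$ [22]. Here of order $|\log\omega_c|^{r+1}$ points suffice. Since $R\le N$, this is within one factor of $p$ of the least number for which (1.1) can hold.

### D. Noise

Measurement errors of size $\epsilon_0\le1$ change $\mathcal M$ by at most $C^p\epsilon_0$ in norm. For $\epsilon_0\le e^{-Cp}$ with a large enough constant, no singular value moves by more than $\omega_c/2$. This proves (d) and completes the proof of Theorem 1.

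Large errors can be paid for with longer records. Assume (2.2), and let the measurements carry independent centered Gaussian errors of known variance $\sigma^2$, independent of the trajectory.

The entries of $\mathcal M^T\mathcal M$ are time averages of monomials $X^\alpha$ with $|\alpha|\le2p$. Replace each monomial by $\prod_iH_{\alpha_i}(X_i)$, where $H_j$ is the monic Hermite polynomial of variance $\sigma^2$. For such an error $\epsilon_1$,

$$E\,H_j(x+\epsilon_1)=x^j,\qquad E\,H_j(x+\epsilon_1)^2\le j!\,(|x|+\sigma)^{2j}.$$

The corrected matrix is therefore an unbiased estimate of the noise-free limit of $\mathcal M^T\mathcal M$, which satisfies the bounds of Secs. IV A and IV B.

Terms from overlapping delay windows have covariance at most $(Cp)^{2p}$. At larger lags $n$ the errors are independent, and the covariance is at most $C^p\theta^n$. The mean square error of the matrix is thus at most $(Cp)^{2p}/N$.

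For $N=p^{3p}$, the probabilities of an error above $\omega_c^2/2$ are summable in $p$. Almost surely, for all large $p$, the corrected matrix then has between $cp^r$ and $Cp^r$ eigenvalues above $\omega_c^2$. The exponent $r$ is recovered *at any fixed noise level*.

## V. TWO TEST CASES

### A. The Lorenz and Rössler oscillators

At the classical parameter values the Lorenz system has a chaotic state with exponential decay of correlations [23]. Condition (Z) holds because $d=3$.

Take $m=x$. The Jacobian determinant of $(x,\dot x,\ddot x)$ is $-100x$. That of three delay coordinates is analytic in $\Delta$ and equals $-100x\Delta^3+O(\Delta^4)$. Hence $d_m=3$ outside a discrete set of delays. For all other delays and every $d_E\ge3$, the estimator (2.3) converges to 3 without any further assumption.

For the Rössler variable $x_1$ the corresponding determinant is $x_1-a-c$, in the notation of [1]. Parts (a) and (b) of Theorem 1 therefore give the exponent 3 for any chaotic state of that system, again outside a discrete set of delays. We do not prove that such a state exists at the parameters used in [1].

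### B. Strongly damped modes

Take a polynomial flow in $\mathbb R^3$ with a nontrivial hyperbolic attractor, for example a polynomial approximation of a suspended Plykin attractor. Append $d-3$ equations $\dot y_i=-\Gamma y_i$, with $\Gamma$ large and $d\ge8$. Couple all the variables by a perturbation (2.4) with small $\epsilon$.

The attractor persists and carries a chaotic state. By normal hyperbolicity [24] it lies in a three-dimensional $C^2$ manifold. Seven typical delay coordinates therefore embed it [2], and the strong damping gives $K+1\le4$.

The bracket of [1] thus places the dimension at 7 or below, whatever the true $d$. By Theorems 1 and 2, the exponent of $R$ levels off at $d$ itself, for almost every coupling and a typical observable.

## VI. CONCLUSION

The number of variables of a typical analytic flow can be recovered exactly from one scalar chaotic signal. It is the growth exponent of the numerical rank of the matrix that the global polynomial reconstruction already decomposes. Neither an embedding nor an estimate of the Lyapunov exponents is needed, and no coincidence of two bounds is required.

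The result is asymptotic, and our proof does not give effective constants. We have analyzed no data and make no new claim about R Scuti. Analyticity is also essential. The signal of Sec. V B can equally be generated by a three-dimensional flow of finite smoothness, so the exponent counts every mode that an analytic model must contain, including those slaved to the others.
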